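\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Cx{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\bF{\mathbb{F}}
\newcommand\bG{\mathbb{G}}
\newcommand\bH{\mathbb{H}}
\newcommand\bP{\mathbb{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cV{\mathcal{V}}
\renewcommand\H{\mathrm{H}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\map{\mathrm{map}}
\newcommand\Br{\mathrm{Br}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\BM{\mathrm{BM}}
\newcommand\Kim{\mathrm{Kim}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\ob{\mathrm{ob}}
\newcommand\inv{\mathrm{inv}}
\newcommand\red{\mathrm{red}}
\newcommand\ssc{\mathrm{sc}}
\newcommand\et{\acute{\mathrm{e}}\mathrm{t}}
\newcommand\oR{\mathbf{R}}
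\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\pd{\partial}
\newcommand\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We identify every stage of Pridham's tower of higher Brauer--Manin obstructions in classical terms. For a smooth quasi-projective variety over a number field, the $n$th stage is descent under linear algebraic groups which are nilpotent of class $n$ modulo a simply connected group, and the limit is given by $p$-primary Brauer classes on covers with $p$-groups as structure groups. We find the optimal stage at which Kim's non-abelian reciprocity laws recover the Brauer--Manin obstruction under Pridham's hypothesis, correcting his criterion by one stage and weakening the hypothesis. Over every number field, we construct smooth projective surfaces on which the two towers first obstruct the Hasse principle at any prescribed stages $a\le b\le\infty$.
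\end{abstract}

\title{Higher Brauer--Manin obstructions as descent obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{Pri}, Pridham attached two decreasing sequences of sets of ad\'elic points to a smooth variety $X$ over a number field $F$, both containing $X(F)$. The first, which we denote by $X(\bA)^{\Kim_n}$, comes from the lower central series of the geometric fundamental group $\bar\pi$, and generalises the loci cut out by Kim's non-abelian reciprocity laws \cite{Kim}. The second, $X(\bA)^{\BM_n}$, comes from the lower central series of the simplicial loop group of the geometric \'etale homotopy type. They satisfy
\[
X(\bA)^{\BM_n}\subset X(\bA)^{\Kim_n},\qquad X(\bA)^{\BM_1}=X(\bA)^{\Br}.
\]
Beyond the first stage, the second sequence is described in \cite{Pri} by a spectral sequence whose terms involve derived functors of free Lie algebras. In this paper, we determine what its stages are, and how they compare with one another and with Kim's loci.

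Several obstructions of this kind have already been expressed classically. Harpaz and Schlank \cite{HS} show that the whole \'etale homotopy type gives the \'etale Brauer--Manin set, while its homology gives the Brauer--Manin set. The former is the descent set for all linear algebraic groups \cite{Dem1,Sko2,CDX}, and the latter is the descent set for connected groups \cite{Har}. Given a rational basepoint and Kim's cohomological hypotheses, Overkamp \cite{Ove} identifies Kim's loci with descent under finite nilpotent groups of odd order.

To describe the intermediate sets $X(\bA)^{\BM_n}$, we say that a possibly disconnected reductive group $G$ has \emph{class $\le n$} if it is generated by the image of $\rho\co G^{\ssc}\to G$ and an $F$-subgroup $N$, with $N^0$ a torus, for which $\rho^{-1}(N)\rtimes N$ is nilpotent of class $\le n$. Connected groups have class $\le 1$, and for finite groups this is the usual notion. Theorem \ref{descentthm} shows that for all $n\ge1$,
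\[
X(\bA)^{\BM_n}=\bigcap_{G\text{ of class }\le n}\ \ \bigcap_{Z\in\H^1(X,G)}X(\bA)^Z .
\]
No basepoint, properness or cohomological condition is needed. Theorem \ref{limitthm} then identifies the limit of the tower. It is the \'etale Brauer--Manin obstruction taken one prime at a time, with only $p$-primary Brauer classes allowed on torsors under $p$-groups.

The comparison with Kim's loci in \cite[Proposition 3.26]{Pri} asserts that $X(\bA)^{\Kim_n}\subset X(\bA)^{\Br}$ whenever
\[
\H^2(\bar\pi/[\bar\pi]_{n+1},\Q/\Z)\to\H^2(\bar X,\Q/\Z)
\]
is surjective. This needs correcting: Proposition \ref{counterprop} gives a counterexample for every $n\ge1$ and every $F$. Theorem \ref{compthm} shows that one further stage always suffices,
\[
X(\bA)^{\Kim_{n+1}}\subset X(\bA)^{\Br},
\]
and for this the image of the map need only contain the Galois-invariant classes in $\H^2(\bar X,\mu_\infty)$ modulo classes of line bundles on $X$. For curves, the two towers interlace at every stage (Example \ref{curveex}).

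For general varieties, there are no inclusions between the stages beyond the evident ones. Given any $F$ and any $1\le a\le b\le\infty$, Theorem \ref{surfacethm} produces a smooth projective surface $X$ with
\[
X(\bA)^{\BM_n}\ne\emptyset\iff n<a,\qquad X(\bA)^{\Kim_n}\ne\emptyset\iff n<b.
\]
The dimension is minimal, since curves always have $b\le a+1$. When $b=\infty$, we can take $\bar\pi=\Z/p$ for any odd prime $p$, so the stage required is not bounded in terms of the fundamental group. Surfaces with an \'etale Brauer--Manin obstruction but no Brauer--Manin obstruction to the Hasse principle were found in \cite{Sko1,BBMPV}. Ours separate an infinite hierarchy of obstructions lying between these two, and show that its limit is still strictly weaker than the \'etale Brauer--Manin obstruction.

We consider only varieties and the full ad\`ele ring, so the stacky and unipotent towers of \cite{Pri} are not addressed. Although the stage in Theorem \ref{compthm} is optimal, we do not claim that its hypothesis is necessary for an individual variety.

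The paper is organised as follows. Section \ref{typesn} reduces the tower to finite crossed modules with Galois action, starting from the argument by which \cite{HS} reduces homotopy obstructions to $2$-types. Section \ref{descentsn} converts these crossed modules into linear algebraic groups, and computes the limit. Section \ref{kimsn} contains the comparison with Kim's loci, and the surfaces are constructed in Section \ref{surfacesn}. The last three sections are independent of one another.

\subsection*{Notation}

Throughout, $F$ is a number field, with absolute Galois group $G_F$, decomposition groups $G_v$ and ad\`ele ring $\bA$. The variety $X$ is smooth, quasi-projective and geometrically connected over $F$, with $\bar X:=X\ten_F\bar F$ and $\bar\pi:=\pi_1^{\et}(\bar X)$. The (closed) lower central series of a group is $H=[H]_1\supset[H]_2\supset\ldots$, and $(-)^\vee$ is the Pontryagin dual.

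Unlike \cite{Pri}, we include the Archimedean places in $\bA$, so that $X(\bA)^{\Br}$ has its usual meaning. This only affects $2$-primary obstructions over fields with a real place. The obstructions in Proposition \ref{counterprop} and Theorem \ref{surfacethm} have odd order, so those results hold with either convention.

\tableofcontents

\section{Obstruction theory from crossed modules}\label{typesn}

\subsection{Ad\'elic points of profinite spaces}

A space is \emph{$\pi$-finite} if it has finitely many components and finitely many non-zero homotopy groups, all finite. A profinite space is a pro-object in the $\infty$-category of these. An \emph{$F$-type} is a profinite space $T$ over $BG_F$ with connected fibre $\bar T$, and we call it \emph{finite} if $\bar T$ is $\pi$-finite. Maps and products of $F$-types are taken over $BG_F$. Every $F$-type is a cofiltered limit of finite ones.

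The profinite \'etale homotopy type $X_{\et}$ is an $F$-type with fibre $\bar X_{\et}$ \cite{HHW}. A finite $F$-type $T$ may be regarded as a locally constant \'etale sheaf of spaces over $F$, and maps $X_{\et}\to T$ are then sections of this sheaf over $X$ \cite{Hoy}.

As in \cite[\S 3.1]{Pri}, let $BG_{\bA}$ be the pro-space
\[
\varprojlim_{\Sigma}\Big(\coprod_{v\in\Sigma}BG_v\sqcup\coprod_{v\notin\Sigma}B(G_v/I_v)\Big),
\]
where $I_v$ is the inertia group and $\Sigma$ runs over finite sets of places containing the Archimedean ones. Each point of $X(\bA)$ gives a map $BG_{\bA}\to X_{\et}$ over $BG_F$, by \cite[Corollary A.5]{Pri}.

\begin{definition}\label{globaldef}
An \emph{ad\'elic point} of an $F$-type $T$ is a map $x\co BG_{\bA}\to T$ over $BG_F$. It is \emph{global} if it is homotopic over $BG_F$ to the restriction of a section of $T\to BG_F$. Given a map $X_{\et}\to T$, write $X(\bA)^T$ for the set of points of $X(\bA)$ which become global in $T$.
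\end{definition}

When $T$ is finite, $x$ is global as soon as there is a section homotopic to $x_v$ on each $BG_v$. Indeed, $G_v\to G_v/I_v\cong\hat\Z$ splits, so unramified sections which are homotopic on $BG_v$ are also homotopic on $B(G_v/I_v)$.

Write $\H^*_c(G_F,-)$ for the cohomology of $BG_F$ relative to $BG_{\bA}$. For a finite Galois module $U$, the Poitou--Tate theorem \cite[I.4.10]{Mil} gives
\begin{align}
\H^i(G_F,U)&\cong\textstyle\bigoplus_{v\text{ real}}\H^i(G_v,U) &&(i\ge3),\label{realeq}\\
\H^i_c(G_F,U)&\cong\H^{3-i}(G_F,\Hom(U,\mu_\infty))^\vee &&(i\ge2).\label{PTeq}
\end{align}
All the groups $\H^i_c(G_F,U)$ are naturally compact, so \eqref{PTeq} extends to profinite $U$, as in \cite[Lemma 3.14]{Pri}. In particular, $\H^i_c=0$ for $i\ge4$.

\begin{definition}
For a section $\sigma$ of $\pi_1T\to G_F$, set $T^\sigma:=T\by_{B\pi_1T,\sigma}BG_F$. A \emph{lift} of an ad\'elic point $x$ of $T$ is a pair $(\sigma,y)$, where $y=(y_v)_v$ is a lift of $x$ along the covering $T^\sigma\to T$.
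\end{definition}

The fibre of $T^\sigma$ is the universal cover of $\bar T$, and $\pi_2T^\sigma$ is $\pi_2T$ with $G_F$ acting through $\sigma$. A map $X_{\et}\to T$ pulls $T^\sigma$ back to a pro-(finite \'etale) cover $Y^\sigma\to X$. If $x$ comes from $X(\bA)$, then $y$ is just a family of points $y_v\in Y^\sigma(F_v)$ over the $x_v$.

The next two results adapt the method of \cite{HS} to an arbitrary $F$-type.

\begin{proposition}\label{obprop}
Each lift $(\sigma,y)$ has an obstruction
\[
\ob_T(\sigma,y)\in\Hom_{G_F}(\pi_2T^\sigma,\mu_\infty)^\vee,
\]
natural in $T$, and $x$ is global if and only if it has a lift with zero obstruction. Every $\chi\in\Hom_{G_F}(\pi_2T^\sigma,\mu_\infty)$ is the restriction to the fibre of a class $\alpha\in\H^2(T^\sigma,\mu_\infty)$, unique modulo $\Br(F)$, and
\begin{equation}\label{obeq}
\ob_T(\sigma,y)(\chi)=\sum_v\inv_v\,\alpha(y_v).
\end{equation}
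\end{proposition}
\begin{proof}
Any section of $T$ induces some $\sigma$ and then lifts to $T^\sigma$. Thus $x$ is global if and only if some lift $y$ is global in $T^\sigma$. The obstructions to extending $y$ over $BG_F$, up the Postnikov tower of $T^\sigma\to BG_F$, lie in $\H^{i+1}_c(G_F,\pi_iT^\sigma)$ for $i\ge2$. By \eqref{PTeq}, these groups vanish for $i\ge3$, and for $i=2$ we obtain the group in the statement.

Now take $\chi$, with values in $\mu_m$. Pushing out the $2$-type of $T^\sigma$ along $\chi$ gives a fibration over $BG_F$ with fibre $K(\mu_m,2)$. Its class in $\H^3(G_F,\mu_m)$ is locally trivial because of the $y_v$, hence trivial by \eqref{realeq}. A trivialisation gives $\alpha$, and uniqueness holds because the fibre of $T^\sigma$ is simply connected. By naturality, the value of the obstruction on $\chi$ is the image of $(\alpha(y_v))_v$ in $\H^3_c(G_F,\mu_m)$, which is the sum of the local invariants.
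\end{proof}

\begin{corollary}\label{limitcor}
An ad\'elic point of a cofiltered limit $T=\varprojlim T_j$ of $F$-types is global if and only if it is global in every $T_j$.
\end{corollary}
\begin{proof}
First let $T$ be finite. The sections $\sigma$ occurring in lifts of $x$ are unramified outside a fixed finite set, so there are finitely many by Hermite's theorem. For each, the possible $y$ form a product of finite sets, so the set of lifts is compact. Outside a finite set of places independent of $y$, the class $\alpha(y_v)$ comes from $\H^2(G_v/I_v,\mu_m)=0$. Thus \eqref{obeq} is locally constant, and the set $L(T)$ of lifts with zero obstruction is compact.

In general we have $L(\varprojlim T_j)=\varprojlim L(T_j)$, since each equivariant character of $\pi_2T^\sigma$ comes from some $T_j$. Hence $L(T)$ is always compact Hausdorff, and it is non-empty whenever all the $L(T_j)$ are.
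\end{proof}

\subsection{The two towers}

Let $\hat G$ be the levelwise profinite completion of the Kan loop group of the \'etale homotopy type of $X$, so $\bar W\hat G\simeq X_{\et}$, and let $K:=\ker(\hat G\to G_F)$. The sets below are the images in $X(\bA)$ of the towers of \cite[Examples 3.24 and 3.16]{Pri}.

\begin{definition}
For $n\ge0$, put $X_n:=\bar W(\hat G/[K]_{n+1})$ and $\Pi_n:=\pi_1^{\et}(X)/[\bar\pi]_{n+1}=\pi_1X_n$. Set
\[
X(\bA)^{\BM_n}:=X(\bA)^{X_n},\qquad X(\bA)^{\Kim_n}:=X(\bA)^{B\Pi_n}.
\]
For $n=\infty$, use the limits of the towers $\{X_n\}$ and $\{B\Pi_n\}$.
\end{definition}

By Corollary \ref{limitcor}, the sets for $n=\infty$ are the intersections of those for finite $n$.

A crossed module $\pd\co M\to E$ has a classifying space $B[M\to E]$, with $\pi_1=E/\pd M$ and $\pi_2=\ker\pd$. It is obtained by applying $\bar W$ to the nerve of the crossed module, a simplicial group whose terms are the fibre powers of $M\rtimes E$ over $E$.

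\begin{definition}
For $n\ge1$, a \emph{$2$-type of class $\le n$} is an $F$-type $B[M\to E]$, where $E\to G_F$ is a surjection of profinite groups with finite kernel $N\supset\pd M$, the group $M$ is finite, and $M\rtimes N$ is nilpotent of class $\le n$. It is \emph{split} if $E=N\rtimes G_F$. In that case $M\to N$ is a crossed module of finite $F$-groups, and we denote the $F$-type by $B_F[M\to N]$.
\end{definition}

\begin{remark}\label{classrmk}
Three properties of a $2$-type $T$ of class $\le n$ follow directly from the definition. The group $\pi_1\bar T$ has class $\le n$, and the $n$th power of its augmentation ideal kills $\pi_2T$. Dividing $M$ by a $\pi_1T$-submodule of $\pi_2T$ gives another $2$-type of class $\le n$. Finally, $T$ is a product over primes $p$ of $2$-types for which $M$ and $N$ are $p$-groups.
\end{remark}

\begin{lemma}\label{finitelemma}
We have $X(\bA)^{\BM_n}=\bigcap X(\bA)^T$, the intersection being over all maps from $X_{\et}$ to $2$-types $T$ of class $\le n$. It suffices to take maps which are surjective on $\pi_1$.
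\end{lemma}
\begin{proof}
Write $T=\bar WH$, for $H$ the nerve of $M\to E$. The map $H\to G_F$ is pulled back from a surjection $H'\to\Gamma$ of finite simplicial groups, and $\bar WH'\to B\Gamma$ is a Kan fibration. A map $X_{\et}\to T$ is therefore represented by a strict pointed map over $B\Gamma$, and hence by a homomorphism $\hat G\to H$ over $G_F$. The kernel of $H\to G_F$ has class $\le n$ in each level, so this homomorphism kills $[K]_{n+1}$. Thus $X_{\et}\to T$ factors through $X_n$, giving one inclusion.

Conversely, Proposition \ref{obprop} shows that $X(\bA)^{X_n}$ depends only on the $2$-type of $X_n$. This is modelled by the fundamental crossed module $M\to E$ of $\hat G/[K]_{n+1}$, for which $M\rtimes N$ is a quotient of $K_1/[K_1]_{n+1}$. It is the limit of its quotients with $M$ and $N$ finite (cf.\ \cite[Lemma A.2]{Pri}), so Corollary \ref{limitcor} applies.
\end{proof}

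\subsection{Passage to split types}

In order to obtain algebraic groups over $F$, we need $G_F$ to act on our crossed modules. There are two difficulties: $T$ may have no section, and a section only gives an action up to homotopy. The second is resolved by a standard rectification, which does not increase the class.

\begin{lemma}\label{rectlemma}
A $2$-type of class $\le n$ equipped with a section is equivalent to a split $2$-type of class $\le n$ equipped with its canonical section.
\end{lemma}
\begin{proof}
The crossed module and the section descend to a finite quotient $\Gamma$ of $G_F$, so we may work with $E$ finite over $\Gamma$. Pulling back $BE\to B[M\to E]$ along the section gives an extension $E'$ of $\Gamma$ by $M$, with a morphism of crossed modules $[M\to E']\to[M\to E]$ representing the section. On nerves, this is a map $D\to H$ of finite simplicial groups over $\Gamma$. Here $D':=\ker(D\to\Gamma)$ is contractible, and $L:=\ker(H\to\Gamma)$ has class $\le n$.

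Let $D$ act on $L$ by conjugation, and let $WD$ be the standard contractible free $D$-space. Form the simplicial function complex $J:=\underline{\Hom}(WD,L)$. This is a simplicial group of class $\le n$ with an action of $D$, and it is finite in each level because $L$ is coskeletal. The inclusion $L\to J$ of constant maps is a weak equivalence. So is the inclusion of $L':=J^{D'}$, being obtained by applying $\underline{\Hom}_{D'}(-,L)$ to the weak equivalence $D'\by WD\to WD$ of free $D'$-spaces.

The action of $D$ on $L'$ factors through $\Gamma$, giving weak equivalences
\[
H\leftarrow H\by_\Gamma D\cong L\rtimes D\to J\rtimes D\leftarrow L'\rtimes D\to L'\rtimes\Gamma
\]
over $\Gamma$ and under $D$. The fundamental crossed module of $L'$ has the required properties.
\end{proof}

\begin{proposition}\label{splitprop}
We have $X(\bA)^{\BM_n}=\bigcap X(\bA)^T$, the intersection being over all maps from $X_{\et}$ to split $2$-types $T$ of class $\le n$.
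\end{proposition}
\begin{proof}
Take $x\notin X(\bA)^{\BM_n}$. By Lemma \ref{finitelemma}, there is a $2$-type $T$ of class $\le n$ with $x\notin X(\bA)^T$. Choose one for which $P:=\pi_1\bar T$ has minimal order, and write $\Pi:=\pi_1T$.

We claim that $x$ is global in $B\Pi$. If not, then $P\ne1$, so its centre $C$ is a non-zero $G_F$-module. Choose a surjection from $\tilde C:=\hat\Z[[G_F]]^r$ to $C$, and regard $\tilde C\to\Pi$ as a crossed module. The map $B\Pi\to B[\tilde C\to\Pi]$ is a gerbe banded by $\tilde C$. We have $\H^2_c(G_F,\tilde C)=0$ by \eqref{PTeq}, since $\Hom(\tilde C,\mu_\infty)$ is coinduced. If $x$ were global in $B[\tilde C\to\Pi]$, it would thus be global in $B\Pi$. By Corollary \ref{limitcor}, $x$ therefore fails to be global in $B[\tilde C/U\to\Pi]$ for some open submodule $U\subset\ker(\tilde C\to C)$. This $2$-type has class $\le n$ because $P$ acts trivially on $\tilde C$, and its geometric fundamental group is $P/C$, contradicting minimality.

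Hence $x$ has a lift $(\sigma,y)$. The fibration $T^\sigma\to BG_F$ is classified by an element of $\H^3(G_F,\pi_2T^\sigma)$, which is locally trivial, so trivial by \eqref{realeq}. Thus $T$ has a section, and Lemma \ref{rectlemma} applies.
\end{proof}

\section{The higher obstructions in classical terms}\label{descentsn}

\subsection{Descent under groups of bounded class}

For a linear algebraic group $G$ over $F$, write $G^{\red}$ for its quotient by the unipotent radical. Let $\rho\co G^{\ssc}\to G^{\red}$ be the simply connected cover of the derived group of $(G^{\red})^0$. Conjugation makes $\rho$ a crossed module, as in Borovoi's abelianisation of Galois cohomology.

\begin{definition}\label{classdef}
Say that $G$ has \emph{class $\le n$} if there is a closed $F$-subgroup $N\subset G^{\red}$, with $N^0$ a torus, such that $G^{\red}=N\cdot\rho(G^{\ssc})$ and $\rho^{-1}(N)\rtimes N$ is nilpotent of class $\le n$.
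\end{definition}

\begin{examples}
Connected groups have class $\le1$, taking $N$ to be a maximal torus. Nilpotent groups of class $\le n$ have class $\le n$, taking $N=G^{\red}$. For a $p$-group $P$, the class of the wreath product $\mathrm{PGL}_{p^e}\wr P$ is at most the nilpotency class of $(\Z/p^e)\wr P$, taking $N=P$.
\end{examples}

For a $G$-torsor $Z\to X$, the descent set $X(\bA)^Z$ consists of those $x$ for which $([Z_{x_v}])_v$ lies in the image of $\H^1(F,G)\to\prod_v\H^1(F_v,G)$.

\begin{theorem}\label{descentthm}
For every $n\ge1$,
\[
X(\bA)^{\BM_n}=\bigcap_{G}\ \bigcap_{Z\in\H^1(X,G)}X(\bA)^Z,
\]
where $G$ runs over linear algebraic $F$-groups of class $\le n$. The intersection is unchanged if we require $G^0$ to be semisimple.
\end{theorem}

This follows from Proposition \ref{splitprop} and the next two propositions. In their proofs, $B_F[M\to N]$ denotes the classifying \'etale $2$-stack of a crossed module of algebraic $F$-groups, and $B_FG:=B_F[1\to G]$.

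\begin{proposition}
If $Z\to X$ is a torsor under a group $G$ of class $\le n$, then $X(\bA)^{\BM_n}\subset X(\bA)^Z$.
\end{proposition}
\begin{proof}
Since $\H^1(k,G)\cong\H^1(k,G^{\red})$ for every field $k\supset F$, we may assume $G=G^{\red}$. Take $N$ as in Definition \ref{classdef} and $M:=\rho^{-1}(N)$, so
\[
\cB:=B_F[G^{\ssc}\to G]\simeq B_F[M\to N].
\]
Let $x\in X(\bA)^{\BM_n}$. We first find a point of $\cB(F)$ which is isomorphic to the image of $x_v$ for all $v$.

The groups $S:=N^0$ and $M^0$ are tori. They are central in $M\rtimes N$, because a normal torus in a nilpotent algebraic group is central. By \cite[Theorem 1.1]{Bri}, there is a finite $F$-subgroup $N'$ with $N=S\cdot N'$. For $m\ge1$, map $N_m:=S\by N'$ onto $N$ by $(s,g)\mapsto s^mg$, and put $M_m:=M\by_NN_m$. Passing to components gives
\[
\cB\simeq B_F[M_m\to N_m]\to T_m:=B_F[\pi_0M_m\to N'].
\]
The target has class $\le n$, because $M_m\rtimes N_m$ embeds in $(M\rtimes N)\by N_m\by N_m$.

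Choose $m$ killing the finite group $\ker(M^0\to S)$. Then $M_m^0\to S$ is an isomorphism onto $\rho(M^0)$, so the fibres of $\cB\to T_m$ are gerbes banded by the torus $S':=S/\rho(M^0)$. Let $L$ be a splitting field of $S'$, with $d:=[L:F]$. The map $N_{dm}\to N_m$ given by $(s,g)\mapsto(s^d,g)$ induces a map $T_{dm}\to T_m$ under $\cB$. On fibres, this is pushforward along $d\co S'\to S'$, which factors through the Weil restriction $R_{L/F}S'_L$.

By Lemma \ref{finitelemma}, $x$ is global in $T_{dm}$. The fibre of $\cB$ over the resulting section is an $S'$-gerbe, with local points given by the $x_v$. Its pushforward to $R_{L/F}S'_L$ has an $F$-point by the Hasse principle for $\Br(L)$, and this point is isomorphic to the image of each $x_v$ by Hilbert's Theorem 90. Pushing forward along the norm gives the required point $s\in\cB(F)$.

The fibre of $B_FG\to\cB$ over $s$ is now a gerbe whose geometric automorphism groups are semisimple and simply connected, with local points lying over the torsors $Z_{x_v}$. Such a gerbe has an $F$-point whenever it has points at the real places, by the theorem of Douai and Borovoi \cite[\S 6]{Bor}. It is therefore $B_FH$ for a simply connected group $H$. The map $\H^1(F,H)\to\prod_v\H^1(F_v,H)$ is surjective by \cite[Theorems 6.4 and 6.6]{PR}, so the $Z_{x_v}$ all come from one $G$-torsor over $F$.
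\end{proof}

\begin{proposition}
Given a map from $X_{\et}$ to a split $2$-type $T=B_F[M\to N]$ of class $\le n$, there is a group $G$ of class $\le n$, with $G^0$ semisimple, and a $G$-torsor $Z\to X$ with $X(\bA)^Z\subset X(\bA)^T$.
\end{proposition}
\begin{proof}
Let $R:=\bar F[M(\bar F)]^{G_F}$ be the group algebra of $M$, a semisimple $F$-algebra on which $N$ acts. Embed $M$ in the algebraic group $\GL_d(R)$ by $m\mapsto m\cdot1$. Conjugation by $m$ then agrees with the action of $\pd m$, so we may form
\[
G_d:=(\GL_d(R)\rtimes N)/\{(m^{-1},\pd m):m\in M\}.
\]
The group $N$ embeds in $G_d$, with preimage $M$ in $\GL_d(R)$. The morphism $[M\to N]\to[\GL_d(R)\to G_d]$ is an isomorphism on kernels and cokernels, so we obtain a map $B_FG_d\to T$. We will lift $X\to T$ to $B_FG_d$ for suitable $d$.

Consider $\cG:=X\by_TB_FN$, a gerbe over $X$ with geometric stabilisers $M$. We have $B_FG_d\by_TB_FN\simeq B_F(\GL_d(R)\rtimes N)$. The group $\GL_d(R)\rtimes N$ acts linearly on $R^d$, with $(m^{-1},\pd m)$ acting as right multiplication by $m^{-1}$. Any local lift of $X\to T$ to $B_FG_d$ thus gives a vector bundle on $\cG$ whose fibres are $d$ copies of the regular representation of the stabiliser. This defines a morphism of gerbes over $X$, from the gerbe of lifts to the gerbe of such bundles. On automorphism groups it is locally the identity of $\GL_d(R)$, so it is an equivalence. It therefore suffices to find one such bundle.

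A smooth separated Deligne--Mumford stack over $F$ with quasi-projective coarse space is a quotient stack \cite[Theorem 4.4]{Kre}. Thus $\cG$ has a vector bundle on which all stabilisers act faithfully \cite[Lemma 2.12]{EHKV}, and a suitable sum $\cE$ of its tensor powers contains every irreducible representation of every stabiliser. These irreducible representations are parametrised by a finite \'etale $X$-scheme, whose connected components give a decomposition $\cE=\bigoplus_j\cE_j$. The representations occurring in $\cE_j$ have a common dimension $e_j$ and a common multiplicity $a_j>0$. Choose $d$ divisible by $|M|$ and by all the $a_j$. Then $\bigoplus_j\cE_j^{\oplus de_j/a_j}$ is a bundle of the required form.

To make the group semisimple, put $r:=d|M|$ and let $\SL_{dr}(R)$ be the kernel of the reduced norm from $\GL_{dr}(R)$ to the units of the centre of $R$. This is a simply connected semisimple group. Define $\theta\co\GL_d(R)\to\SL_{dr}(R)$ on each geometric factor $\GL_{de}$ by the block matrix
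\[
\theta(g):=\mathrm{diag}\big(g,\ldots,g,\det(g)^{-r/de}g\big)
\]
with $r$ blocks; the exponent is an integer since $e$ divides $|M|$. The homomorphism $\theta$ is defined over $F$ and is $N$-equivariant. It restricts to the identity on $M$, because $|M|$ divides $d$. It therefore induces a homomorphism
\[
G_d\to G:=(\SL_{dr}(R)\rtimes N)/\{(m^{-1},\pd m):m\in M\},
\]
compatible with the maps from classifying stacks to $T$. Now $G^0$ is semisimple, $G^{\ssc}=\SL_{dr}(R)$ and $\rho^{-1}(N)=M$, so $G$ has class $\le n$. We have factored $X\to T$ through $B_FG$, and the inclusion follows from the observation after Definition \ref{globaldef}.
\end{proof}

\subsection{The limit of the tower}

For a torsor $f\co Y\to X$ under a finite $F$-group $P$, write $f^\sigma\co Y^\sigma\to X$ for its twists. Write $\Br\{p\}$ for the $p$-primary part of the Brauer group.

\begin{theorem}\label{limitthm}
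We have
\[
X(\bA)^{\BM_\infty}=\bigcap_{p}\ \bigcap_{f\co Y\to X}\ \bigcup_{\sigma\in\H^1(F,P)}f^\sigma\big(Y^\sigma(\bA)^{\Br\{p\}}\big),
\]
where $p$ runs over primes, and $f$ over torsors under finite $F$-groups $P$ of $p$-power order.
\end{theorem}
\begin{proof}
Let $x$ lie in the right-hand side. By Proposition \ref{splitprop} and Remark \ref{classrmk}, we need only show that $x$ is global in $T=B_F[M\to N]$ when $M$ and $N$ are $p$-groups. The map $X_{\et}\to T$ gives a torsor $Y$ under $N/\pd M$, and $x$ has a lift $(\sigma,y)$ orthogonal to $\Br(Y^\sigma)\{p\}$. Since $\pi_2T$ is a $p$-group, \eqref{obeq} gives $\ob_T(\sigma,y)=0$.

Conversely, suppose that $x$ is excluded by a $P$-torsor $Y$. Regard cocycles $\sigma$ as sections of $P\rtimes G_F$. The set of lifts $(\sigma,y)$ is compact, so there are finitely many classes $\alpha_i\in\H^2(Y^{\sigma_i},\mu_{p^e})$ such that every lift has $\sigma=\sigma_i$ and $\sum_v\inv_v\alpha_i(y_v)\ne0$ for some $i$. Let $A_i$ be the module coinduced from $\mu_{p^e}$ along $\sigma_i\co G_F\to P\rtimes G_F$. By Shapiro's lemma, $\H^2(X,A_i)\cong\H^2(Y^{\sigma_i},\mu_{p^e})$, so $Y$ and the $\alpha_i$ define a map
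\[
X_{\et}\to T:=B_F[\textstyle\bigoplus_iA_i\xrightarrow{0}P].
\]
Since $(\bigoplus_iA_i)\rtimes P$ is a finite $p$-group, $T$ has class $\le n$ for some $n$. The counit $A_i\to\mu_{p^e}$ defines a class on $T^{\sigma_i}$ which pulls back to $\alpha_i$. Thus every lift has non-zero obstruction, and $x\notin X(\bA)^{\BM_n}$.
\end{proof}

\section{Comparison with non-abelian reciprocity laws}\label{kimsn}

Write $P_n:=\bar\pi/[\bar\pi]_{n+1}$, so $\Pi_n$ is an extension of $G_F$ by $P_n$.

\subsection{Recovering the Brauer--Manin obstruction}

\begin{theorem}\label{compthm}
For $n\ge1$, let $\Theta_n\subset\H^2(\bar X,\mu_\infty)$ be the sum of the images of $\H^2(P_n,\mu_\infty)$ and $\Pic(X)\ten\Q/\Z$. Then $X(\bA)^{\Kim_{n+1}}$ is orthogonal to every class in $\H^2(X,\mu_\infty)$ whose restriction to $\bar X$ lies in $\Theta_n$. In particular, if $\Theta_n$ contains $\H^2(\bar X,\mu_\infty)^{G_F}$, then
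\[
X(\bA)^{\Kim_{n+1}}\subset X(\bA)^{\Br}.
\]
\end{theorem}
\begin{proof}
Let $\alpha$ be such a class. Since $\Pic(X)\ten\Q/\Z$ is the kernel of the surjection $\H^2(X,\mu_\infty)\to\Br(X)$, we may assume that $\alpha|_{\bar X}$ comes from $\H^2(P_n,\mu_\infty)$. Consider the complexes
\[
C_n:=\mathrm{cone}\big(\oR\Gamma(P_n,\mu_\infty)\to\oR\Gamma(\bar X,\mu_\infty)\big)
\]
of discrete $G_F$-modules. They give exact sequences
\[
\H^2(\Pi_n,\mu_\infty)\to\H^2(X,\mu_\infty)\to\bH^2(G_F,C_n).
\]

We have $\H^iC_n=0$ for $i\le0$. Since $\H^2(\bar\pi,\mu_\infty)$ injects into $\H^2(\bar X,\mu_\infty)$, the group $\H^1C_n$ is the kernel of $\H^2(P_n,\mu_\infty)\to\H^2(\bar\pi,\mu_\infty)$. By the five-term exact sequence, it consists of transgressions of characters of $[\bar\pi]_{n+1}/[\bar\pi]_{n+2}$. These already vanish on $P_{n+1}$, so the map $\H^1C_n\to\H^1C_{n+1}$ is zero.

The image of $\alpha$ in $\bH^2(G_F,C_n)$ vanishes in $\H^2C_n$, so it comes from $\H^1(G_F,\H^1C_n)$. It therefore vanishes in $\bH^2(G_F,C_{n+1})$, and $\alpha$ comes from some $\beta\in\H^2(\Pi_{n+1},\mu_\infty)$. For $x\in X(\bA)^{\Kim_{n+1}}$, with corresponding section $\sigma$ of $\Pi_{n+1}$, the classes $\alpha(x_v)$ are then the localisations of $\sigma^*\beta\in\Br(F)$, so their invariants sum to zero.
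\end{proof}

\begin{remark}
The proof of \cite[Proposition 3.26]{Pri} compares the Leray spectral sequences for $\Pi_n$ and $X$. This does give the conclusion at stage $n$ if the map $\H^2(P_n,\mu_\infty)\to\H^2(\bar X,\mu_\infty)$ is surjective \emph{on Galois invariants}. Surjectivity of the map itself is not enough, as the next result shows.
\end{remark}

\subsection{Necessity of the extra stage}

We use homogeneous spaces with finite nilpotent stabilisers, whose non-abelian descent obstructions were exploited for a different purpose in \cite{Dem2}.

\begin{proposition}\label{counterprop}
For every number field $F$ and every $n\ge1$, there is a smooth affine geometrically connected variety $X$ with $X(F)\ne\emptyset$ such that $\H^2(P_n,\Q/\Z)\to\H^2(\bar X,\Q/\Z)$ is surjective, but $X(\bA)^{\Kim_n}\not\subset X(\bA)^{\Br}$.
\end{proposition}
\begin{proof}
Fix an odd prime $p$, a finite place $v_0$, and $u\in F$ of valuation $1$ at $v_0$. Put $L:=F(u^{1/p})$, and let $\eta\in\H^1(F,\mu_p)$ be the class of $u$, so $\eta|_L=0$. Let $H$ be the constant group of unitriangular matrices of size $n+2$ over $\bF_p$. Then $C:=[H]_{n+1}\cong\Z/p$ is central, and we set
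\[
G:=(R_{L/F}H)/\ker(\mathrm{Nm}\co R_{L/F}C\to C),\qquad X:=\SL_k/G,
\]
for some embedding $G\subset\SL_k$. Geometrically, $G$ is the central product of $p$ copies $H_1,\ldots,H_p$ of $H$. As $\SL_k(\Cx)$ is $2$-connected, we have $\pi_1^{\et}(X)=G\rtimes G_F$ and $\H^2(\bar X,\Q/\Z)=\H^2(G,\Q/\Z)$, with $P_n=G/C=R_{L/F}(H/C)$.

For surjectivity, we use Ganea's exact sequence \cite{Gan}
\[
G^{\mathrm{ab}}\ten C\to\H_2(G,\Z)\to\H_2(G/C,\Z),
\]
whose first map is the Pontryagin product of commuting elements. For $g\in H_i$, the product with $g$ is a homomorphism from the centraliser of $g$ to an abelian group. This centraliser contains $H_j$ for $j\ne i$, and $C\subset[H_j,H_j]$. The first map is therefore zero, so the second is injective and its dual is surjective.

The class $\varepsilon\in\H^2(\Pi_n,C)$ of the extension $G\rtimes G_F\to\Pi_n$ is the norm of a class with coefficients in $R_{L/F}C$. It is thus a corestriction from $P_n\rtimes G_L$, and the projection formula gives $\eta\cup\varepsilon=0$. A set-theoretic section of $G\to P_n$ preserving $1$ gives a $C$-valued $1$-cochain $t$ on $G\rtimes G_F$, which restricts to the first projection on $C\by G_F$. Its coboundary is inflated from a cocycle $e$ on $\Pi_n$ representing $\pm\varepsilon$ and vanishing on $G_F$. Representing $\eta$ by a cocycle, write $\eta\cup e=dw$ on $\Pi_n$. Then
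\[
\alpha:=\eta\cup t+w
\]
is a $2$-cocycle on $G\rtimes G_F$, and defines a class in $\H^2(X,\mu_p)$. Its restriction to $C\by G_F$ is $\eta\cup\mathrm{pr}_C$ plus a constant class.

By local duality, there is $c\in\H^1(F_{v_0},C)$ with $\eta\cup c\ne0$. Since $\H^1(F_{v_0},\SL_k)$ is trivial, the image of $c$ in $\H^1(F_{v_0},G)$ is the class of a point $x_{v_0}\in X(F_{v_0})$. Let $x_v$ be the identity coset for $v\ne v_0$. All the local classes become trivial in $\H^1(F_v,P_n)$, so $x\in X(\bA)^{\Kim_n}$. However, $\sum_v\inv_v\alpha(x_v)=\inv_{v_0}(\eta\cup c)\ne0$.
\end{proof}

\subsection{Recovering the higher obstructions}

\begin{proposition}\label{higherprop}
If $r\ge n$ and $\pi_2X_r\to\pi_2X_n$ is zero, then $X(\bA)^{\Kim_r}\subset X(\bA)^{\BM_n}$.
\end{proposition}
\begin{proof}
A point of $X(\bA)^{\Kim_r}$ has a lift for $X_r$. By naturality in Proposition \ref{obprop}, the induced lift for $X_n$ has zero obstruction.
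\end{proof}

\begin{example}[Curves]\label{curveex}
If $X$ is a curve with $\bar X\not\cong\bP^1$, then for all $n\ge1$,
\[
X(\bA)^{\Kim_{n+1}}\subset X(\bA)^{\BM_n}\subset X(\bA)^{\Kim_n}.
\]
To see this, fix a prime $p$. The maximal pro-$p$ quotient $K^{(p)}$ of $K$ is levelwise free, and models the pro-$p$ completion of $\bar X$, which is aspherical. Put $\Phi:=K^{(p)}_0$ and $R:=\ker(\Phi\to\bar\pi^{(p)})$, and write $[R,{}_n\Phi]$ for the $n$-fold iterated commutator of $R$ with $\Phi$. Then $\pi_0[K^{(p)}]_{n+1}=[\Phi]_{n+1}/[R,{}_n\Phi]$, and the long exact sequence of homotopy gives
\[
(\pi_2X_n)\ten_{\hat\Z}\Z_p\cong(R\cap[\Phi]_{n+1})/[R,{}_n\Phi].
\]
These are the Baer invariants of $\bar\pi^{(p)}$ (cf.\ \cite{BE}); they and their transition maps are independent of the free presentation.

For affine curves we may take $R=1$. For projective curves, take the standard one-relator presentation. By \cite{Lab}, the associated graded of $R$ is then the Lie ideal generated by the quadratic initial form of the relator, so successive approximation gives $R\cap[\Phi]_{n+2}=[R,{}_n\Phi]$. In either case Proposition \ref{higherprop} applies with $r=n+1$.
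\end{example}

\section{Surfaces with prescribed obstructions}\label{surfacesn}

\begin{theorem}\label{surfacethm}
Let $F$ be a number field, $p$ an odd prime, and $1\le a\le b\le\infty$. There is a smooth projective geometrically connected surface $X$ over $F$, with $X(\bA)^{\et,\Br}=\emptyset$, such that for all integers $n\ge0$,
\[
X(\bA)^{\BM_n}\ne\emptyset\iff n<a,\qquad X(\bA)^{\Kim_n}\ne\emptyset\iff n<b.
\]
If $b=\infty$, then $\bar\pi\cong\Z/p$ and $X$ has no finite descent obstruction to the Hasse principle. If $a=\infty$, then $X(\bA)^{\BM_\infty}\ne\emptyset$.
\end{theorem}

We first find a $2$-type with an ad\'elic point behaving in this way, and approximate it by a threefold. We then cut out a surface, both to remove unwanted local points and to lower the dimension. This enlarges $\pi_2$, and we use monodromy to ensure that no new obstructions appear.

\subsection{A model \texorpdfstring{$2$}{2}-type}

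Choose an odd prime $q\ne p$ with $\mu_q\not\subset F$. Let $P:=\Z/p$ act on $\Z[\zeta]$ through a primitive $p$th root of unity $\zeta$, and set
\[
(\Lambda,\lambda):=\begin{cases}\big(\Z[\zeta]/(1-\zeta)^a,\ (1-\zeta)^{a-1}\big)&a<\infty,\\ \big(\Z[\zeta]/q,\ 1\big)&a=\infty.\end{cases}
\]
Thus $0\ne\lambda\in(1-\zeta)^n\Lambda$ for all $n<a$. Let $m$ be the exponent of $\Lambda$, and $A:=\Lambda\ten\mu_m$, so $\H^2(F_v,A)\cong\Lambda$ at each finite place. If $b<\infty$, let $Q$ be a constant $q$-group of class exactly $b$, and take $1\ne z\in[Q]_b$. If $b=\infty$, let $Q=1$ and $z=1$. Define
\[
T_0:=B_F[A\xrightarrow{0}P]\by B_FQ .
\]
When $a$ is finite, the first factor has class $\le a$.

Fix a finite place $v_0$, and let $\phi\co G_{v_0}\to\langle z\rangle$ be the unramified homomorphism sending Frobenius to $z$. Define an ad\'elic point $t$ of $B_F[A\to1]\by B_F\langle z\rangle$, and hence of $T_0$, by taking $t_{v_0}:=(\lambda,\phi)$ and $t_v$ trivial for $v\ne v_0$.

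Now let $1\le n<a$, and take any map from $T_0$ to a $2$-type $T$ of class $\le n$. Let $\sigma$ be the image of the trivial section of $\pi_1T_0$. Since $z\in[Q]_{n+1}$, the element $z$ dies in $\pi_1T$. Thus $B_F[A\to1]\by B_F\langle z\rangle$ maps to $T^\sigma$, giving a lift $(\sigma,y)$ of $t$.

\begin{lemma}\label{modellemma}
This lift satisfies $\ob_T(\sigma,y)=0$.
\end{lemma}
\begin{proof}
Take $\alpha\in\H^2(T^\sigma,\mu_\infty)$, normalised to vanish on the image of the trivial section. Then $\alpha(y_v)=0$ for $v\ne v_0$. Since $K(A,2)$ is simply connected, the pullback of $\alpha$ to $B_F[A\to1]\by B_F\langle z\rangle$ is a sum $\alpha_1+\alpha_2$ of normalised classes on the two factors. The class $\alpha_1$ is given by a character of $A$ factoring through $\pi_2T$. This kills $(1-\zeta)^nA$ by Remark \ref{classrmk}, so $\alpha_1(\lambda)=0$.

The class $\alpha_2$ has $q$-power order, and we claim that it is zero. Let $\cM$ be the component, at our chosen section, of the space of sections of $T$. By Lemma \ref{rectlemma}, we may assume that $T=B_F[M\to N]$ with its canonical section. Writing $L$ for the nerve of $M\to N$, the loop group of $\cM$ is then $\varinjlim_\Gamma\underline{\Hom}_\Gamma(W\Gamma,L)$, where $\Gamma$ runs over sufficiently large finite quotients of $G_F$. This simplicial group has class $\le n$, so $\pi_1\cM$ does too.

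The map $B_FQ=BQ\by BG_F\to T$ is adjoint to a map $BQ\to\cM$, which must kill $z$. Hence $B\langle z\rangle$ lifts to the universal cover $\tilde\cM$, and $\alpha_2$ is pulled back from a normalised class on $\tilde\cM\by BG_F$. Such classes form the group $\Hom(\pi_2\cM,\mu_\infty(F))$, whose exponent is prime to $q$. Thus $\alpha_2=0$, and every term of \eqref{obeq} vanishes.
\end{proof}

\subsection{Approximation by a threefold}

Embed $\Lambda$ in a free $(\Z/m)[P]$-module of rank $r$. This embeds $A$ equivariantly in the centre of $(\SL_m)^{pr}$, with $P$ permuting the factors. Set
\[
G:=\big(((\SL_m)^{pr}/A)\rtimes P\big)\by Q,
\]
so $B_F[G^{\ssc}\to G]\simeq T_0$. The boundary map $\H^1(F_{v_0},G^0)\to\H^2(F_{v_0},A)$ is surjective \cite[Theorem 6.20]{PR}, so $t_{v_0}$ lifts to a class $\xi_{v_0}\in\H^1(F_{v_0},G)$. Let $\xi_v$ be trivial for $v\ne v_0$.

The next lemma is the Godeaux--Serre construction, in the form used for reductive groups in \cite{Eke}.

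\begin{lemma}\label{threefoldlemma}
There is a smooth projective threefold $X'$, with a $G$-torsor $Z\to X'$ and a line bundle, such that the resulting map
\[
X'_{\et}\to T_0\by K(\hat\Z(1),2)
\]
of $F$-types is an isomorphism on $\pi_1$ and $\pi_2$. Moreover, for each $v$ the open set
\[
\Omega_v:=\{x\in X'(F_v):[Z_x]=\xi_v\}
\]
is non-empty.
\end{lemma}
\begin{proof}
Embed $G$ in $\SL_k$ so that it contains no non-trivial scalars, and let $U$ be the variety of $k\by s$ matrices of rank $k$. Its complement in the space $\mathrm{Mat}$ of all matrices has codimension $s-k+1$. The group $G\by\bG_m$ acts freely on $U$, and $V:=U/(G\by\bG_m)$ is the open subset of the projective variety $\bP(\mathrm{Mat})/\!/G$ on which some maximal minor is non-zero. The complement of $V$ has codimension at least $s-k+1-\dim G$. For $s$ large, this is at least $4$, and $V(\Cx)\to B(G(\Cx)\by\Cx^*)$ is an isomorphism on $\pi_1$ and $\pi_2$.

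Twists of $U$ by $G$-torsors over a field are open subsets of vector spaces. Thus $V$ has an $F$-point $o$ of trivial class, and an $F_{v_0}$-point of class $\xi_{v_0}$. By Bertini's theorem, there is a smooth complete intersection threefold of large multidegree over $F_{v_0}$, passing through both points and missing the complement of $V$. Approximate its equations by equations over $F$ vanishing at $o$. Since the class of a torsor is locally constant on local points, this gives $X'$ with all $\Omega_v$ non-empty.

For a general linear section of dimension $3$ of a smooth quasi-projective variety, the inclusion is $3$-connected \cite[Part II, \S 1.2]{GM}. The smooth complete intersections of our multidegree contained in $V$ form a connected family, so are all isotopic, and the same therefore holds for $X'$. As the fundamental group is finite, the statement passes to profinite completions.
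\end{proof}

\subsection{Cutting out a surface}

Choose a finite set $\Sigma\ni v_0$ of finite places, containing those over $pq$, such that $\Sigma-\{v_0\}$ generates the class group of $F$, and such that $Z$ extends to a torsor over a smooth projective model of $X'$ away from $\Sigma$. Let $Y':=Z/G^0$, a geometrically simply connected $(P\by Q)$-torsor over $X'$.

\begin{lemma}\label{surfacelemma}
There is a smooth ample surface $X\subset X'$, with preimage $Y\subset Y'$, satisfying the following.
\begin{enumerate}
\item The set $X(F_v)$ meets $\Omega_v$ for all $v$, and is contained in $\Omega_v$ for $v\in\Sigma$.
\item Let $\ell$ be a prime and $c\co\H_2(\bar Y,\hat\Z)\to\mu_{\ell^\infty}$ a $G_F$-equivariant character, assumed $(P\by Q)$-invariant if $\ell\ne p,q$. Then $c$ kills
\[
\cV:=\ker\big(\H_2(\bar Y,\hat\Z)\to\H_2(\bar Y',\hat\Z)\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
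\emph{The pencil.} Embed $X'$ in $\bP^k$. For $v\in\Sigma$, choose coordinates over $F_v$ in which $x_v:=(1:0:\ldots:0)$ lies in $\Omega_v$. The norm form of a degree $k$ extension of $F_v$, evaluated on the last $k$ coordinates, vanishes at no other point of $\bP^k(F_v)$. Since $X'(F_v)-\Omega_v$ is compact, nearby forms have no zeros on it. A small perturbation also has a smooth zero on $X'$ at $x_v$. Thus (1) holds at $v$ for a non-empty open set of forms of degree $k$.

By weak approximation, there is a Lefschetz pencil $\{X_\tau\}$ over $F$ with a smooth member lying in all these open sets. Let $U\subset\bP^1$ parametrise its smooth members. The restriction of $Z$ to the base curve is geometrically connected by the Lefschetz theorem, so has $F_v$-points for $v$ outside a finite set $\Sigma'\supset\Sigma$. At these places, (1) holds for every $\tau$. For $v\in\Sigma'-\Sigma$, the set $Z(F_v)$ is Zariski dense, so (1) holds for $\tau$ in a non-empty open subset of $U(F_v)$. Hence (1) follows from non-empty open conditions on $\tau$ at the places of $\Sigma'$.

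\emph{Monodromy.} We use the following facts from Picard--Lefschetz theory \cite{Lam}. The group $V:=\ker(\H_2(X_\tau(\Cx),\Z)\to\H_2(X'(\Cx),\Z))$ is generated by vanishing cycles $\delta$, with $\delta\cdot\delta=-2$. The intersection form on $V\ten\Q$ is non-degenerate, and the geometric monodromy contains the reflections $u\mapsto u+(u\cdot\delta)\delta$. Applying the theory to the pulled-back pencil on $Y'$, the group $\cV$ is topologically generated by the lifts of these cycles. The lifts of a given $\delta$ are disjoint spheres, and the corresponding local monodromy sends each to its negative.

We also use Serre's form of Hilbert irreducibility. Given a representation of $\pi_1^{\et}(U)$ in a finite product of compact $\ell$-adic Lie groups, its restriction to the Galois group at $\tau\in U(F)$ has the same image for $\tau$ outside a thin set \cite[\S 10.6]{Ser1}. The complement of a thin set satisfies weak approximation \cite[\S 3.5]{Ser2}.

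\emph{Almost all primes.} The product of the reflections in a basis of $V\ten\Q$ consisting of vanishing cycles has no non-zero fixed vector, since linear independence forces a fixed vector to be orthogonal to the whole basis. Write $V_\ell:=V\ten\Z_\ell$, and choose $\tau_1\in U(F)$ with full monodromy on $V_2(-1)$. By Chebotarev's theorem, there is a finite place $w\notin\Sigma'$, prime to $2$ and of good reduction for $X'$ and $X_{\tau_1}$, with
\[
\Delta:=\det\big(1-\mathrm{Frob}_w\mid V_2(-1)\ten\Q\big)\ne0.
\]
The characteristic polynomial here is the quotient of those on $\H_2(-1)$ of the reductions of $X_{\tau_1}$ and $X'$. By \cite{Del}, $\Delta$ is thus rational, and is unchanged on replacing $2$ with any prime not under $w$. It is also unchanged on replacing $\tau_1$ with any $\tau$ sufficiently close to it at $w$, since the reduction is the same. We impose this condition on $\tau$.

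Let $\cL$ consist of $p$, $q$, the prime under $w$, and the primes at which $\Delta$ is not a unit. For $\ell\ne p,q$, a character $c$ as in (2) factors through
\[
\H_2(\bar Y_\tau,\Z_\ell)_{P\by Q}=\H_2(\bar X_\tau,\Z_\ell),
\]
and it suffices to show that it kills $V_\ell$. This homology group is torsion-free by Poincar\'e duality, since $\ell\nmid|P\by Q|$. For $\ell\notin\cL$, the operator $1-\mathrm{Frob}_w$ is therefore invertible on $V_\ell(-1)$, and $c$ kills $V_\ell$.

\emph{The remaining primes.} Choose $\tau\in U(F)$ satisfying our conditions at $\Sigma'\cup\{w\}$, with full monodromy on $\prod_{\ell\in\cL}\H^2(\bar Y_\tau,\mu_{\ell^\infty})$, and put $X:=X_\tau$. For $\ell\in\cL$, the character $c$ is then invariant under geometric monodromy. If $\ell$ is $p$ or $q$, we get $2c(\tilde\delta)=0$ for each lifted vanishing cycle $\tilde\delta$, so $c(\tilde\delta)=0$. Otherwise, regarding $c$ as a character of $\H_2(\bar X,\Z_\ell)$, we get $(u\cdot\delta)c(\delta)=0$ for all $u$. Since $\delta\cdot\delta=-2$, the vector $\delta$ is primitive in the unimodular lattice $\H_2(X(\Cx),\Z)/\text{torsion}$. Some $u$ thus has $u\cdot\delta=1$, giving $c(\delta)=0$.
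\end{proof}

\subsection{Computing the obstructions}

\begin{proof}[Proof of Theorem \ref{surfacethm}]
Take $X$ from Lemma \ref{surfacelemma}. By the Lefschetz theorem, $\pi_1^{\et}(X)=\pi_1T_0=P\by Q\by G_F$, and $\pi_2X_{\et}\to\pi_2X'_{\et}$ is surjective with kernel $\cV$.

\emph{Emptiness.} Let $x\in X(\bA)$. The associated homomorphisms $G_v\to P\by Q$ are unramified for all $v$: this follows from Lemma \ref{surfacelemma}(1) for $v\in\Sigma$, from good reduction at the other finite places, and from the odd order at real places. They are trivial for $v\in\Sigma-\{v_0\}$. By class field theory, a homomorphism from $G_F$ to a finite nilpotent group with these two properties is trivial. When $b<\infty$ we have $\phi\ne1$, so $X(\bA)^{\Kim_b}=\emptyset$.

For the same reason, the only twist of the $P$-torsor $Y/Q$ to which $x$ can lift is the trivial one. The map $X_{\et}\to B_F[A\to P]$ gives a class $\beta\in\H^2(Y/Q,A)$. For any lift $y$ of $x$, the same three considerations give $\beta(y_v)=0$ for $v\ne v_0$, while $\beta(y_{v_0})=\zeta^i\lambda\ne0$ for some $i$. Applying a character $\Lambda\to\Z/m$ which is non-zero on $\zeta^i\lambda$, we obtain a Brauer class on $Y/Q$ not orthogonal to $y$. Hence $X(\bA)^{\et,\Br}=\emptyset$. By Proposition \ref{obprop}, we also see that $x$ is not global in $B_F[A\to P]$. When $a<\infty$, Lemma \ref{finitelemma} then gives $X(\bA)^{\BM_a}=\emptyset$.

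\emph{Non-emptiness.} Choose $x_v\in X(F_v)\cap\Omega_v$ for all $v$, so $x_v$ maps to $t_v$ in $T_0$. For $n<b$ we have $z\in[Q]_{n+1}$, so the trivial section of $\Pi_n$ shows that $x\in X(\bA)^{\Kim_n}$. When $b=\infty$, the same holds for $\pi_1^{\et}(X)$ itself, so $x$ survives all finite descent.

Now let $1\le n<a$, and take a map from $X_{\et}$ to a $2$-type $T$ of class $\le n$, surjective on $\pi_1$. Lifts depend only on fundamental groups, and $\pi_1^{\et}(X)=\pi_1T_0$, so the construction before Lemma \ref{modellemma} gives a lift $(\sigma,y)$ of $x$ for $T$. Let $\chi\co\pi_2T^\sigma\to\mu_\infty$ be an equivariant character. For $\ell\ne p,q$, the group $P\by Q$ acts nilpotently, hence trivially, on the $\ell$-part of $\pi_2T$. Since $\pi_2X_{\et}=\H_2(\bar Y,\hat\Z)$, Lemma \ref{surfacelemma}(2) shows that $\chi$ kills the image of $\cV$.

Dividing $\pi_2T$ by this image gives a $2$-type $T'$ of class $\le n$, to which $\chi$ descends. The only obstruction to factoring $X_{\et}\to T'$ through the $2$-type of $X'$ is the induced map $\cV\to\pi_2T'$, which is zero. By Lemma \ref{threefoldlemma}, we thus have a factorisation
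\[
X_{\et}\to T_0\by K(\hat\Z(1),2)\to T'.
\]
Each $x_v$ maps to $(t_v,0)$ in the middle term, because line bundles over a field are trivial. The terms of \eqref{obeq} for $x$ therefore agree with those for $t$ under the restriction $T_0\to T'$, and Lemma \ref{modellemma} gives $\ob_T(\sigma,y)(\chi)=0$.

As $\chi$ was arbitrary, $x$ is global in $T$, and Lemma \ref{finitelemma} gives $x\in X(\bA)^{\BM_n}$. The point $x$ does not depend on $n$, so it lies in $X(\bA)^{\BM_\infty}$ when $a=\infty$.
\end{proof}

\end{document}
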